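\documentclass[pra,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\renewcommand{\vec}{\boldsymbol}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{A sum rule for the closed orbits of the crossed-fields hydrogen atom at all energies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The local bifurcation theory of closed orbits of the hydrogen atom in crossed electric and magnetic fields is extended to a global one. Every closed orbit is assigned an exact nodal number, which non-planar orbits keep in all bifurcations. We prove that the closed orbits between two consecutive integer values of this number, counted with the signs of their stability determinants, always add up to one. The fields can be arbitrarily strong, and if the electric field is non-zero the result holds at every energy, including the ionization continuum. It shows that arbitrarily long closed orbits always exist, fixes the signed number of non-planar orbits in terms of the planar ones, and constrains bifurcations of any codimension.
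\end{abstract}
\maketitle

\section{Introduction}

In closed-orbit theory \cite{Du88,Bog89}, each oscillation in the photoabsorption spectrum of an atom in external fields is attributed to a classical orbit that leaves the nucleus and comes back to it. To use the theory, one has to know which of these orbits exist at given field strengths and how they are related to those at other field strengths.

For hydrogen in crossed fields, Bartsch, Main, and Wunner \cite{BMW}, following a study of planar orbits by Wang and Delos \cite{Wang01}, showed that the generic bifurcations of codimension one are of tangent or pitchfork type. They traced many bifurcations numerically and sorted the orbits by heuristic criteria, which degrade as the electric field grows. Their theory is local. It describes the neighborhood of one degenerate orbit, but it does not restrict the set of all closed orbits, or even show that this set is non-empty. A local theory for general Hamiltonian boundary value problems was later given by McLachlan and Offen \cite{MO18}. Further numerical work on crossed fields has dealt with periodic orbits, which have been ordered by winding numbers \cite{Gekle07} and followed to high energies \cite{Schweiner15}.

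Global results have come from celestial mechanics, where closed orbits are called consecutive collision orbits. Frauenfelder and Zhao \cite{FZ19} proved by Floer homology that the planar restricted three-body problem has arbitrarily long ones below the first critical energy. They noted that the method covers other Stark-Zeeman systems with star-shaped regularized energy surfaces. Their result has been extended to energies slightly above the critical one (see \cite{BF25} and the work of Kang and Ruck discussed there), and sharper statements are now known for all Reeb flows on closed three-manifolds \cite{CHR25,CGE26}. For three degrees of freedom, Moreno and van Koert \cite{MvK22} used the oscillation through the symmetry plane to construct global hypersurfaces of section. On this basis Moreno and Limoge \cite{ML24} obtained long non-planar collision orbits under an additional twist hypothesis. All these theorems require a compact energy surface. For hydrogen, this confines them to energies below the Stark saddle.

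Here we develop a global theory that is free of this restriction. Each closed orbit receives a nodal number $m$, which is an integer or a half-integer. If $N(m)$ is the signed number of closed orbits with this label, our main result is
\begin{equation}
 \label{rule}
 \tfrac12N(k)+N(k+\tfrac12)+\tfrac12N(k+1)=1
\end{equation}
for all $k=1,2,\dots$, all field strengths and, in a non-zero electric field, all energies. The idea of counting vertical oscillations underlies \cite{MvK22,ML24}, and the use of a nodal count to separate global branches goes back to Rabinowitz \cite{Rab71}. What is new, to our knowledge, is the sum rule, together with the confinement of closed orbits that carries it into the continuum.

Section~\ref{sec:ham} sets up the regularized dynamics. In section~\ref{sec:class} the nodal number is introduced and the size and duration of closed orbits are bounded. Section~\ref{sec:global} states the sum rule precisely, proves it, and draws its consequences. Section~\ref{sec:single} treats the atom in a single field and shows that the resulting existence statement is sharp. In section~\ref{sec:scen} the theory is applied to bifurcation scenarios reported in \cite{BMW}.

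\section{The regularized equations of motion}
\label{sec:ham}

We use atomic units and the conventions of \cite{BMW}, with the magnetic field $B\ge0$ along the $z$-axis and the electric field $F\ge0$ along the $x$-axis. The Hamiltonian
\begin{equation}
 H=\tfrac12\vec p^2-\frac1r+\tfrac12BL_z+\tfrac18B^2(x^2+y^2)+Fx
\end{equation}
gives, for the position $\vec q$ and the velocity $\vec v$,
\begin{equation}
 \label{newton}
 \begin{gathered}
 \dot{\vec v}=-\frac{\vec q}{r^3}-F\vec e_x+B\,\vec e_z\times\vec v\;,\\
 E=\tfrac12\vec v^2-\frac1r+Fx\;.
 \end{gathered}
\end{equation}
The Stark saddle lies at $E=-2\sqrt F$. We admit all parameters $(B,F,E)$ in the set
\begin{equation}
 \mathcal P=\{F>0\}\cup\{F=0,\ E<0\}\;.
\end{equation}

The symmetries are the reflection \textsf Z ($z\to-z$), the time reversal \textsf T combined with $y\to-y$, and $\mathsf C=\mathsf{ZT}$. An orbit is a singlet if it is invariant under all three, a \textsf Z-, \textsf T-, or \textsf C-doublet if it is invariant under exactly one, and a quartet otherwise. It is called planar if it lies in the plane $z=0$.

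The Coulomb singularity is removed by the Kustaanheimo-Stiefel transformation \cite{KS65,SS71}. With a spinor $u=(a,b)^\top\in\mathbb C^2$ and the Pauli matrices $\vec\sigma$, put $\vec q=u^\dagger\vec\sigma u$, so that
\begin{equation}
 x+iy=2\bar ab\,,\quad z=|a|^2-|b|^2\,,\quad r=|u|^2 .
\end{equation}
A prime denotes the derivative with respect to the pseudotime $\tau$, where $dt=r\,d\tau$. The trajectory that leaves the nucleus in the direction $\vec s=\chi^\dagger\vec\sigma\chi$, $|\chi|=1$, solves
\begin{equation}
 \label{KS}
 u''=\tfrac12\left[E-Fx+(B\,\vec e_z\times\vec q'-Fr\vec e_x)\cdot\vec\sigma\right]u
\end{equation}
with $u(0)=0$ and $u'(0)=\chi/\sqrt2$. This polynomial equation preserves the constraints
\begin{equation}
 \label{constr}
 \Im u^\dagger u'=0\;,\qquad 2|u'|^2=1+r(E-Fx)\;.
\end{equation}
For $r>0$ the first of them gives $u'=\frac12(\vec v\cdot\vec\sigma)u$, and differentiating this relation shows that (\ref{KS}) reproduces (\ref{newton}).

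A closed orbit is specified by a direction $\vec s$ and a pseudotime $\tau_f>0$ with $u(\tau_f)=0$. It returns from the direction $\vec q''(\tau_f)=2u'^\dagger\vec\sigma u'$, which is a unit vector. An electron that reaches the nucleus rebounds, and we allow this to happen before $\tau_f$, as is customary for the repetitions of an orbit.

Because of \textsf Z, it suffices to consider $s_z\ge0$. We parametrize these directions by the unit disk,
\begin{equation}
 \chi=\frac{(1,\omega)^\top}{\sqrt{1+|\omega|^2}}\;,\qquad
 \omega=e^{i\varphi}\tan\frac{\vartheta_i}2\;,
\end{equation}
where $\vartheta_i$ and $\varphi$ are the polar and azimuthal starting angles. For $|\omega|=1$, the map $(a,b)\mapsto(\omega\bar b,\omega\bar a)$ leaves $x$, $y$, and $r$ unchanged and commutes with $\sigma_x$ and $\sigma_y$. It is therefore a symmetry of (\ref{KS}). Since it also fixes the initial data, planar trajectories satisfy
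\begin{equation}
 \label{planar}
 b(\tau)=\omega\,\bar a(\tau)\;.
\end{equation}

\section{An exact classification of closed orbits}
\label{sec:class}

\subsection{The nodal number}

From $r'=\vec q\cdot\vec v$ and (\ref{newton}) one obtains
\begin{equation}
 \label{radial}
 r''+Qr=1\;,\qquad Q=-2E+3Fx+B\ell\;,
\end{equation}
where $\ell=x\dot y-y\dot x=-2\Im u^\dagger\sigma_zu'$. Thus $Q$ is a polynomial in the components of $u$ and $u'$, and it is regular at the nucleus.

The same coefficient governs the vertical motion. Let $w=z'=r\dot z$. The equation $\ddot z=-z/r^3$ is equivalent to
\begin{equation}
 \label{zw}
 z=r'w-rw'\;.
\end{equation}
Differentiating and using (\ref{radial}) gives $r(w''+Qw)=0$. The zeros of $r$ are isolated, so that $w''+Qw=0$ at all times. Moreover $w(0)=0$ and $w'(0)=s_z$. We therefore define, along every trajectory, planar or not, a function $\eta$ by
\begin{equation}
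 \label{hill}
 \eta''+Q\eta=0\;,\quad\eta(0)=0\;,\quad\eta'(0)=1\;.
\end{equation}
Then
\begin{equation}
 \label{zeta}
 z'=s_z\eta\;,\qquad z=s_z\zeta\;,\qquad\zeta=r'\eta-r\eta'\;,
\end{equation}
and $\zeta'=\eta$ by (\ref{radial}) and (\ref{hill}).

Let $\tilde\eta$ be the solution of the same differential equation with $\tilde\eta(0)=1$, $\tilde\eta'(0)=0$. The Milne phase \cite{Milne30} $\psi=\arg(\tilde\eta+i\eta)$, with $\psi(0)=0$, satisfies
\begin{equation}
 \psi'=(\eta^2+\tilde\eta^2)^{-1}>0\;.
\end{equation}
It equals $k\pi$ at the $k$th positive zero of $\eta$, where $\eta'$ has the sign $(-1)^k$. We define the \emph{nodal number} of a closed orbit by
\begin{equation}
 m=\begin{cases}
 k & \text{if }\psi(\tau_f)=k\pi\;,\\
 k+\frac12 & \text{if }k\pi<\psi(\tau_f)<(k+1)\pi\;.
 \end{cases}
\end{equation}
It is unchanged by \textsf Z, which preserves $Q$. It is also unchanged by \textsf T, which reverses $Q$ on $[0,\tau_f]$, because by Sturm's theorem $m$ depends only on the Dirichlet spectrum of $-d^2/d\tau^2-Q$. For $0<\psi\le\pi$ we have $\zeta>0$, whereas $\zeta=0$ at the nucleus. Hence always $m\ge\frac32$.

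At the nucleus $z'=0$. By (\ref{zeta}), \emph{the nodal number of a non-planar closed orbit is an integer}. It is the number of intervals on which $z$ is monotonic. Since $\psi(\tau_f)$ varies continuously, $m$ is constant on every connected set of non-planar closed orbits, whatever bifurcations the set contains. If non-planar orbits converge to a planar one, the limit has the same $m$. Finally, $z''(\tau_f)=s_z\eta'(\tau_f)$ gives for the returning angle
\begin{equation}
 \label{parity}
 \operatorname{sgn}\cos\vartheta_f=(-1)^m\operatorname{sgn}\cos\vartheta_i\;.
\end{equation}

\subsection{The size and duration of closed orbits}
\label{ssec:bounds}

Below the saddle, energy conservation confines every trajectory from the nucleus to
\begin{equation}
 \label{R1}
 r\le R=\frac2{|E|+\sqrt{E^2-4F}}\;.
\end{equation}
Above the saddle trajectories can escape, but those that return cannot go far. Let $F>0$ and let $E$ be arbitrary. The pseudomomentum $K=\dot x+By$ obeys $\dot K=-F-x/r^3$. Outside the sphere of radius $R_1=\sqrt{2/F}$ we thus have $\dot K\le-F/2$, and the speed changes at a rate of at most $3F/2$. On the sphere,
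\begin{equation}
 |\vec v|\le V=\bigl(2|E|+3\sqrt{2F}\bigr)^{1/2}
\end{equation}
and $|K|\le K_1=V+BR_1$. An excursion that leaves the sphere and comes back therefore lasts at most $4K_1/F$. Each of its points is within a time $2K_1/F$ of one of its ends, so it stays within the distance $2VK_1/F+3K_1^2/F$ of the sphere. Hence every closed orbit satisfies
\begin{equation}
 \label{R2}
 r\le R=R_1+5K_1^2/F\;.
\end{equation}
The bounds (\ref{R1}) and (\ref{R2}) are continuous on two relatively open sets that cover $\mathcal P$. On a compact subset of $\mathcal P$, a single $R$ thus serves for all closed orbits. By (\ref{constr}), $u'$ is then bounded as well, and $|Q|\le Q_*$ with a constant $Q_*$.

Next consider an interval on which $r\le R$ and $\eta$ has no interior zero. For smooth $f$ vanishing at its ends,
\begin{equation}
 \int(f'^2-Qf^2)\,d\tau=\int(f'-f\eta'/\eta)^2\,d\tau\ge0\;.
\end{equation}
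Put $f=r\kappa$, integrate by parts, and use (\ref{radial}). This gives
\begin{equation}
 0\le\int(r^2\kappa'^2-r\kappa^2)\,d\tau=\int(r^3\dot\kappa^2-\kappa^2)\,dt\;.
\end{equation}
If $\kappa$ is chosen as half a sine wave in $t$, it follows that the interval lasts at most a time $\pi R^{3/2}$.

The two times are related by the integral of (\ref{radial}),
\begin{equation}
 \label{times}
 \tau=r'(\tau)+\int_0^tQ\,dt\;.
\end{equation}
A closed orbit with return time $t_f$ therefore has $\tau_f\le Q_*t_f$. By Sturm's comparison theorem, the zeros of $\eta$ are at least $\pi/\sqrt{Q_*}$ apart in $\tau$. Together these estimates give
\begin{equation}
 \label{period}
 \lfloor m\rfloor\,\pi Q_*^{-3/2}\le t_f\le\lceil m\rceil\,\pi R^{3/2}\;.
\end{equation}

Two facts follow. First, $u$, $u'$, and $\tau_f$ are bounded if $m$ is. By the continuous dependence of the solutions of (\ref{KS}) on their data, \emph{the closed orbits with $k\le m\le k+1$ and parameters in a compact subset of $\mathcal P$ form a compact set}. Second, below the saddle every trajectory from the nucleus exists for all $\tau$. By (\ref{times}) it has $t\to\infty$, and hence $\psi\to\infty$.

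\section{Global bifurcation theory}
\label{sec:global}

\subsection{The sum rule}

If the starting direction of a closed orbit is varied by $\delta\omega$, the spinor at the fixed pseudotime $\tau_f$ changes by $(\delta a,\delta b)^\top$. The part of this change that is transverse to the orbit is measured by
\begin{equation}
 D=a'\delta b-b'\delta a\;.
\end{equation}
Let $M$ be the determinant of the real-linear map $\delta\omega\mapsto D$. This is the stability determinant of \cite{BMW}, written in regularized coordinates with a definite orientation. Orbits with $s_z<0$ are given the value of $M$ of their mirror images. We call an orbit degenerate if $M=0$, and put
\begin{equation}
 N(m)=\sum\operatorname{sgn}M\;,
\end{equation}
where the sum runs over all closed orbits with nodal number $m$. The closed orbits with $k\le m\le k+1$ will be called the $k$th \emph{window}. The main result is the following.

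\emph{Let $(B,F,E)\in\mathcal P$ and $k\ge1$. The $k$th window is not empty. If it contains no degenerate orbit, it is finite and satisfies the sum rule (\ref{rule}). In general its orbits are the zeros of a section of a plane bundle, and their total index is one.}

The proof uses the index of a continuous section of an oriented real plane bundle \cite{Hirsch76,Dold72}. This integer is defined whenever the section is given on an open subset of a closed oriented surface and has a compact zero set. It has the following standard properties.
\begin{itemize}
\item It is additive over disjoint compact parts of the zero set, and it vanishes if there is no zero.
\item A simple zero contributes the sign of its Jacobian.
\item It is constant in a continuous one-parameter family whose joint domain is open and whose joint zero set is compact.
\item For a section defined on the whole surface, it equals the Euler number of the bundle.
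\end{itemize}

\subsection{The total index of a window}

Since $\psi'>0$, the phase can replace $\tau$ as the parameter along a trajectory. A point of the solid cylinder
\begin{equation}
 |\omega|\le1\;,\qquad k\pi\le\psi\le(k+1)\pi
\end{equation}
then specifies a spinor $u$, provided that the trajectory exists long enough to reach the phase $\psi$. The points and parameters for which it does so form an open set, on which $u$ is analytic.

The boundary $\mathcal S_k$ of the cylinder is a sphere that consists of two caps and a side. We call a cap even or odd according to the parity of $\psi/\pi$. Every orbit of the $k$th window with $s_z\ge0$ lies on $\mathcal S_k$, the non-planar ones on the caps and the planar ones on the side.

On the caps $\eta=0$, so that (\ref{zeta}) gives $z=-s_zr\eta'$. Therefore $|b|\ge|a|$ on the even cap and $|a|\ge|b|$ on the odd cap. On the side, $|a|=|b|$. The four real equations $u=0$ thus reduce to the two equations $g=0$, where
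\begin{equation}
 \label{section}
 g=\begin{cases}
 b&\text{on the even cap},\\
 \bar a&\text{on the odd cap and the side}.
 \end{cases}
\end{equation}
By (\ref{planar}), the two expressions differ by the factor $\omega$ on the rim of the even cap. Hence $g$ is a continuous section of the complex line bundle over $\mathcal S_k$ that is glued from two trivial bundles with the transition function $\omega$. This bundle does not depend on $B$, $F$, or $E$.

We orient $\mathcal S_k$ so that the even cap has the orientation of the $\omega$-plane. The odd cap then has the opposite orientation, and the side has $(-1)^k$ times the orientation of the coordinates $(\psi,\varphi)$. The section that equals $\omega$ on the even cap and $1$ elsewhere has a single zero, of index $+1$. The Euler number of the bundle is therefore one.

Below the saddle, $g$ is defined on all of $\mathcal S_k$, and so its index is one. Any other point of $\mathcal P$ is reached from there by raising the energy. Along the way parts of $\mathcal S_k$ may drop out of the domain of $g$, because the trajectories escape. By section~\ref{ssec:bounds}, however, the zeros of $g$ stay in a compact subset of the domain. The index thus remains one throughout $\mathcal P$. In particular, $g$ always has a zero.

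\subsection{The signs of the orbits}

It remains to show that a zero of $g$ is simple exactly if $M\ne0$, and that it then contributes $\operatorname{sgn}M$.

Consider first a zero in the interior of a cap. Let $(\alpha,\beta)^\top$ be the variation of $u$ at fixed $\psi$. It differs from the variation at fixed $\tau$ by a real multiple of $u'$, so that $D=a'\beta-b'\alpha$. On the cap, both $\Im u^\dagger u'$ and $z'=2\Re u^\dagger\sigma_zu'$ vanish identically. Varying these two conditions at $u=0$ gives
\begin{equation}
 \bar\alpha\,a'=\beta\,\bar b'\;.
\end{equation}
On the even cap the orbit returns from above by (\ref{parity}), which means $|a'|>|b'|$. Eliminating $\alpha$, we find
\begin{equation}
 D=a'\beta-\frac{b'^2}{\bar a'}\,\bar\beta\;.
\end{equation}
The first coefficient has the larger modulus, so the map $\beta\mapsto D$ has a positive determinant. Hence $M$ is a positive multiple of the Jacobian of $b$, as required. On the odd cap $|b'|>|a'|$ and
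\begin{equation}
 D=-b'\alpha+\frac{a'^2}{\bar b'}\,\bar\alpha\;,
\end{equation}
so that $M$ is a positive multiple of the Jacobian of $a$. The complex conjugation in (\ref{section}) and the orientation of the odd cap each reverse the sign. The contribution is again $\operatorname{sgn}M$.

For a planar orbit write $\omega=e^{\epsilon+i\varphi}$, and let $D_\epsilon$ and $D_\varphi$ be the values of $D$ for the two coordinate directions at $\epsilon=0$. From (\ref{planar}) and $a(\tau_f)=0$,
\begin{equation}
 \bar\omega D_\varphi=2iJ\;,\qquad J=\Im(a'\partial_\varphi\bar a)\;.
\end{equation}
Here $J$ is the Jacobian of $\bar a$ with respect to $(\tau,\varphi)$. Since $b'=\omega\bar a'$, we also have
\begin{equation}
 \Re(\bar\omega D_\epsilon)=\Re(\bar b'\partial_\epsilon b-\bar a'\partial_\epsilon a)
 =-\tfrac12\partial_\epsilon z'=\tfrac12\eta\;,
\end{equation}
where the last step uses $z'=s_z\eta$ and $s_z=-\tanh\epsilon$. Consequently
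\begin{equation}
 \label{Mplanar}
 M=\eta(\tau_f)\,J\;.
\end{equation}
A zero on the rim of a cap is therefore degenerate. In the interior of the side, $\eta(\tau_f)$ has the sign $(-1)^k$. This is the factor by which the side is oriented, so the contribution is once more $\operatorname{sgn}M$.

Simple zeros are isolated, and by compactness there are finitely many. The caps carry one orbit from each \textsf Z-related pair and contribute $\frac12N(k)$ and $\frac12N(k+1)$. The side contributes $N(k+\frac12)$. This proves (\ref{rule}).

\subsection{Consequences}

\emph{Existence.} By (\ref{period}), for every $k\ge1$ there is a closed orbit with
\begin{equation}
 k\pi Q_*^{-3/2}\le t_f\le(k+1)\pi R^{3/2}\;.
\end{equation}
An orbit belongs to at most two windows, so the number of closed orbits grows at least linearly with the return time, at every energy. Each closed orbit is a chain of primitive ones, which meet the nucleus only at their ends, and each link determines the next. There are thus infinitely many primitive closed orbits unless some periodic trajectory passes through the nucleus. Moreover, the starting directions accumulate as $k\to\infty$. The trajectory starting in a limit direction stays in $r\le R$ forever, so that even far above the saddle some electron leaving the nucleus never ionizes.

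\emph{Continuation.} Along any path in $\mathcal P$, the $k$th window contains a connected set of closed orbits that extends from one end of the path to the other. Otherwise the separation lemma for compact sets \cite{Whyburn58} would split the zeros of $g$ into two disjoint compact parts, one of which contains all zeros at the beginning of the path and none at its end. The index of this part would change from one to zero, which is impossible.

\emph{Bifurcations of any codimension.} Suppose that an isolated degenerate orbit splits into non-degenerate ones when the parameters are changed. If it is non-planar, or planar with half-integer $m$, all resulting orbits inherit its nodal number, and the sum of their signs is independent of the direction of the change. If it is planar with $m=k$, it belongs to two windows and gives two conservation laws. Summed over the resulting orbits, both
\begin{equation}
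 N(k-\tfrac12)+\tfrac12N(k)\quad\text{and}\quad\tfrac12N(k)+N(k+\tfrac12)
\end{equation}
are independent of the direction of the change.

\emph{Non-planar orbits from planar ones.} Since $N(1)=0$, the sum rules can be solved recursively. For integer $m\ge2$,
\begin{equation}
 \label{recursion}
 N(m)=2\sum_{k=1}^{m-1}(-1)^{m-1-k}\left[1-N(k+\tfrac12)\right].
\end{equation}
This requires only that the planar orbits with nodal numbers up to $m$ be non-degenerate, if $N(m)$ is read as twice the index of the cap. The right-hand side involves planar orbits alone. Whenever it is non-zero, non-planar orbits with nodal number $m$ must exist.

\emph{Symmetric orbits.} In a window without degenerate orbits, (\ref{rule}) shows that the number of planar orbits plus the number of non-planar \textsf Z-pairs is odd. The involution \textsf T permutes these objects and must therefore fix one of them. Every such window thus contains a singlet, a \textsf T-doublet, or a \textsf C-doublet.

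\section{Closed orbits in a single field}
\label{sec:single}

\subsection{The electric field}

Let $B=0$, $F>0$, and $E\ge0$. In the eigenbasis of $\sigma_x$, write $u=(c,d)^\top$ with $x=|c|^2-|d|^2$. Equation (\ref{KS}) separates into
\begin{equation}
 c''=\tfrac12(E-2F|c|^2)\,c\;,\quad d''=\tfrac12(E+2F|d|^2)\,d\;.
\end{equation}
Unless $d$ vanishes identically, it never returns to zero. This recovers the known fact \cite{Gao94} that the only closed orbits are the repetitions $\mu=1,2,\dots$ of the orbit along the positive $x$-axis.

On this orbit $c$ can be taken real. The transverse variation is $\delta d=f(\tau)\,\delta d'(0)$ with $f''=\frac12Ef$ and $f>0$ for $\tau>0$. It follows that $M>0$ and that $\zeta$ is proportional to $cf$. The positive zeros of $\zeta$ are therefore simple and coincide with the returns to the nucleus. Between two passages through the nucleus, $\eta=\zeta'$ vanishes at least once. It vanishes only once, because $\zeta=-r\eta'$ alternates in sign at consecutive zeros of $\eta$. Thus $m=\mu+\frac12$.

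Each window contains exactly one orbit, with positive sign, which confirms (\ref{rule}) independently. The example also shows that the bound of one orbit per window cannot be raised, and that the alternative of a periodic trajectory through the nucleus cannot be dropped.

\subsection{The magnetic field}

Let $F=0$ and $E<0$. The closed orbits are customarily divided into vibrators $V_\mu^\nu$ and rotators $R_\mu^\nu$. They branch off the $\mu$th repetition of the orbit parallel or perpendicular to the field, respectively \cite{Mao92,BMW}.

The parallel orbit has $z=r$, so its $\mu$th repetition has $m=2\mu$. It is non-planar, and therefore all vibrators $V_\mu^\nu$ have $m=2\mu$ as well.

On the perpendicular orbit $Q=-2E+\frac12B^2r^2$, and differentiating (\ref{radial}) gives
\begin{equation}
 (r')''+(Q+B^2r^2)\,r'=0\;.
\end{equation}
The function $r'$ has $2\mu$ zeros in $(0,\tau_f]$. By Sturm's comparison theorem $\eta$ has fewer, so that $m<2\mu$, with $m=2\mu-\frac12$ in weak fields. By (\ref{Mplanar}), the orbit becomes degenerate in the vertical direction when $m$ reaches one of the integers $2\mu-\nu$. With the bifurcations numbered in this order, the rotator $R_\mu^\nu$ has
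\begin{equation}
 \label{rotator}
 m=2\mu-\nu\;.
\end{equation}

\section{Bifurcation scenarios in crossed fields}
\label{sec:scen}

\subsection{Non-planar orbits}

The orbits that descend from rotators and vibrators keep their nodal numbers at all field strengths, as long as they stay non-planar. This turns several observations of \cite{BMW} into exact statements.

A \textsf T-doublet has $\vartheta_f=\vartheta_i$, and a \textsf C-doublet has $\vartheta_f=\pi-\vartheta_i$. By (\ref{parity}), \textsf T-doublets have even and \textsf C-doublets odd nodal numbers. This explains why the symmetric vibrators are \textsf T-doublets and why successive series of rotators alternate between the two types. It also shows that no chain of bifurcations can connect a \textsf T-doublet to a \textsf C-doublet without passing through a planar orbit.

Likewise, descendants of $R_\mu^\nu$ and $V_{\mu'}^{\nu'}$ can meet away from the plane only if $2\mu-\nu=2\mu'$. Rotators of odd series thus never meet vibrators there, whereas $R_{\mu+1}^2$ shares its label with $V_\mu^{\nu'}$. It is precisely the second series that the heuristic criteria of \cite{BMW} were found to confuse with vibrators. The least reliable step of those criteria, the assignment of a repetition number to a rotator, can be replaced by (\ref{rotator}) once the series is known.

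\subsection{Collisions with the plane}

Short vibrators were seen in \cite{BMW} to disappear into planar orbits. This process can be followed analytically in weak fields. Scale the energy to $E=-\frac12$, put $F=\gamma B^2$, and let $B\to0$ at fixed $\gamma>0$ and $\mu$. In the limit, $\vec q=(1-\cos\tau)\vec s$ and $\psi=\tau$. The orbits in the windows $2\mu-1$ and $2\mu$ therefore return at the simple zero $\tau_*$ of $r'$ near $2\pi\mu$.

At $\tau_*$ the distance $r$ is small, and $|\vec q\times\vec v|^2=2r+O(r^2)$. The trajectory is thus closed exactly if the angular momentum $\vec L$ vanishes there. With $\vec q_\perp=(x,y,0)$,
\begin{equation}
 \dot{\vec L}=\tfrac12B\,\vec e_z\times\vec L-B^2\vec q\times(\gamma\vec e_x+\tfrac14\vec q_\perp)\;,
\end{equation}
which integrates to
\begin{equation}
 \label{Lweak}
 \frac{\vec L(\tau_*)}{\pi\mu B^2}=-\vec s\times(3\gamma\vec e_x+\tfrac54\vec s_\perp)+O(B)\;.
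\end{equation}
The same estimate holds for the derivatives with respect to $\vec s$. At $\tau_*$ we have $u'^\dagger\vec\sigma u'=-\frac14\vec v^2\vec q$ if $r>0$. Hence $\vec L$ is orthogonal to $u'^\dagger\vec\sigma u'$, which tends to $\vec s/2$, and only the components of (\ref{Lweak}) orthogonal to $\vec s$ need to be solved.

The leading term vanishes at $\vec s=\pm\vec e_x$ and, if $\gamma<\frac5{12}$, at the two directions with $\vec s_\perp=-\frac{12}5\gamma\,\vec e_x$. For $\gamma\ne\frac5{12}$ these zeros are simple. For small $B$ they therefore give all closed orbits in the two windows, and these orbits are non-degenerate.

The sum rule now fixes the labels and signs. For $\gamma<\frac5{12}$ there are two planar orbits and a pair of vibrators. The only solution of (\ref{rule}) is $N(2\mu)=2$, with the planar orbits canceling each other. For $\gamma>\frac5{12}$ only the planar orbits remain. They must have $m=2\mu\pm\frac12$, one each, and positive signs.

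In the scaled variables $\tilde E=B^{-2/3}E$ and $\tilde F=B^{-4/3}F$, the transition lies at
\begin{equation}
 \tilde F=\frac5{24|\tilde E|}
\end{equation}
to leading order. For $\tilde E=-1.4$ this is $0.149$. The numerical value reported in \cite{BMW} for $\mu=1$ is $0.15550$.

\section{Summary}

We have assigned an exact nodal number to every closed orbit of the crossed-fields hydrogen atom and proved that the orbits in each window of this number have total index one. The result holds for all field strengths and, in a non-zero electric field, at all energies. It complements the local theory of \cite{BMW} with conservation laws for bifurcations of any codimension, and it guarantees closed orbits in a range where existence theorems for compact energy surfaces do not apply. It also provides a test for numerical orbit searches, since a list that violates (\ref{rule}) must be incomplete.

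The nodal number is a single label. It does not distinguish the different series within one window, and the sum rule cannot detect missing orbits whose signs cancel. Whether infinitely many of the closed orbits must be non-planar when $B>0$ is not decided here.

\end{document}
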